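\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{{\Omega_t^+}}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A priori estimates for the free interface in MHD]
{A short proof of the a priori estimates for the free interface
in ideal incompressible MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

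\begin{abstract}
We give a short proof of Hao's a priori estimate for the plasma-vacuum
interface in three-dimensional ideal incompressible magnetohydrodynamics
(MHD), with the same energies, the same factor $2$ and the same
dependence of the time interval on the data. The critical boundary term
is estimated by dividing the material derivative of the total pressure
by the pressure itself. The geometry of the interface is controlled by
one ordinary differential inequality for pairs of particles. No
derivative of the second fundamental form occurs in the proof, and only
one elliptic estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

We consider an ideal incompressible plasma surrounded by vacuum inside a
fixed smooth bounded domain $\Omega\subset\R^3$ with a perfectly
conducting wall $W=\D\Omega$. At time $t$ the plasma fills a domain
$\dm\Subset\Omega$ with boundary $\Gamma_t$, and the vacuum region is
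$\Omega_t^-=\Omega\setminus\overline{\dm}$. As in \cite{Hao}, the domains
$\Omega$ and $\dm$ are simply connected. The interface $\Gamma_t$ is
carried by the flow of the velocity $v$, and with $D_t=\D_t+v\cdot\nb$
the equations are
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&D_tv+\nb q^+=\mu H\cdot\nb H,\quad D_tH=H\cdot\nb v,\quad
 \dv v=\dv H=0 &&\text{in }\dm,\\
&\curl\hat H=0,\quad \D_t\hat H=-\curl\hat E,\quad
 \dv\hat H=\dv\hat E=0 &&\text{in }\Omega_t^-,\\
&P=0,\quad H\cdot N=\hat H\cdot N=0,\quad
 N\times\hat E=(v\cdot N)\hat H &&\text{on }\Gamma_t,\\
&\hat H\cdot N=0,\quad N\times\hat E=0 &&\text{on }W.
\end{aligned}
\right.
\end{equation}
Here $H$ and $\hat H$ are the magnetic fields, $\hat E$ is the electric
field in vacuum, $\mu>0$ is a constant, and $N$ is the unit normal
pointing into the vacuum. If $p$ is the fluid pressure, then
$q^+=p+\frac\mu2|H|^2$, $q^-=\frac\mu2|\hat H|^2$ and $P=q^+-q^-$.
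Solutions are assumed smooth up to the boundary. We put $a=-\nb_NP$ on
$\Gamma_t$ and impose the Taylor sign condition at the initial time:
\begin{equation}\label{taylor}
a\ge\eps>0\quad\text{on }\Gamma_0.
\end{equation}

For the Euler equations, a priori estimates under this condition were
proved by Christodoulou and Lindblad \cite{CL}. Lindblad and Luo
\cite{LL} simplified the argument, while quoting the elliptic and
projection estimates of \cite{CL}. Hao and Luo \cite{HL} treated MHD with
$|H|$ constant on the interface, and Hao \cite{Hao} removed that
restriction. Zhang \cite{Zhang} extended the method to low Mach number
MHD. For $\hat H=0$, local well-posedness was proved by Gu and Wang
\cite{GW} on a slab, by Ifrim, Pineau, Tataru and Taylor \cite{IPTT} on
general domains with additional regularity along $H$, and by Hao and Yang
\cite{HY} in the standard Sobolev spaces. The last paper estimates Hao's
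fourth order energy with coefficients depending only on low norms, by
means of the fractional elliptic theory in \cite{IPTT}.

In this paper we prove the main theorem of \cite{Hao} from the divergence
theorem, the Leibniz rule and the standard Sobolev inequalities. The main
simplification concerns the tangential part of $\D^4D_tP$ on the
interface. In \cite{CL,LL,Hao} it is expressed through derivatives of the
second fundamental form, and in \cite{HY} through derivatives of a graph
function. These must then be recovered from the energy. We write instead
$D_tP=\lambda P$ and compare the derivatives of $D_tP$ directly with those
of $P$ (Lemma~\ref{lem.divide}). This dispenses with the projection
formulas, the Sobolev norms of the interface and the Sobolev calculus on
it. We also need no bound for the full trace of $\D^4P$. The only
geometric quantity left is the injectivity radius, and the second
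simplification is to control it by differentiating an explicit function
of two boundary particles (Lemma~\ref{lem.radius}).

The other ingredients are known, and we include their proofs. The form of
the energy, the cancellation in its time derivative and
Lemmas~\ref{lem.divcurl} and~\ref{lem.elliptic} come from \cite{CL}. The
vanishing of $\hat H$ in the simply connected setting was noted in
\cite{GW}. The Els\"asser variables \cite{Els} were used for free
boundaries in \cite{IPTT,Zhang}.

We now recall the energies. Let $\theta$ be the second fundamental form
of $\Gamma_t$. The injectivity radius $\iota_0=\iota_0(t)$ is the largest
number for which the normal map $(x,s)\mapsto x+sN(x)$ is injective on
$\Gamma_t\times(-\iota_0,\iota_0)$. Let $d$ be the signed distance to
$\Gamma_t$, positive in the plasma. Fix $0<d_0<\iota_0(0)$ and a smooth
even function $0\le\eta\le1$ with $\eta(s)=1$ for $|s|<d_0/4$ and
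$\eta(s)=0$ for $|s|>d_0/2$. For tensors of rank $r$ set
\[
Q(\alpha,\beta)=\gamma^{i_1j_1}\cdots\gamma^{i_rj_r}
\alpha_{i_1\cdots i_r}\beta_{j_1\cdots j_r},\qquad
\gamma^{ij}=\delta^{ij}-\eta(d)^2\,\D_id\,\D_jd,
\]
where repeated indices are summed. On $\Gamma_t$ we have
$Q(\alpha,\beta)=\langle\Pi\alpha,\Pi\beta\rangle$, where $\Pi$ projects
every index onto the tangent plane. We write $\D^rf$ for the tensor of
spatial derivatives of order $r$, and $Q(\D^ru)=Q(\D^ru_k,\D^ru_k)$ for a
vector field $u$. The energies are
\[
E_0=\frac12\int_\dm\big(|v|^2+\mu|H|^2\big)dx
+\frac\mu2\int_{\Omega_t^-}|\hat H|^2dx
\]
and, for $r\ge1$,
\begin{align*}
E_r={}&\int_\dm\big(Q(\D^rv)+\mu Q(\D^rH)+|\D^{r-1}\curl v|^2
+\mu|\D^{r-1}\curl H|^2\big)dx\\
&+\mu\int_{\Omega_t^-}Q(\D^r\hat H)\,dx
+\int_{\Gamma_t}|\Pi\D^rP|^2\,\frac{dS}a .
\end{align*}
The last integral is zero for $r=1$, since $P=0$ on $\Gamma_t$.

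\begin{theorem}[{\cite[Theorem 1.1]{Hao}}]\label{main}
Put
\[
\K(0)=\max\big(\norm{\theta}_{L^\infty(\Gamma_0)},1/\iota_0(0)\big),
\qquad
\E(0)=\norm{1/\nb_NP}_{L^\infty(\Gamma_0)}=1/\eps .
\]
There is a continuous function $\T>0$ with the following property. Every
smooth solution of \eqref{mhd} and \eqref{taylor} on $[0,T]$, where
\[
T\le\T\big(\K(0),\E(0),E_0(0),\dots,E_4(0),\vol\Omega\big),
\]
satisfies
\[
\sum_{s=0}^4E_s(t)\le2\sum_{s=0}^4E_s(0),\qquad0\le t\le T.
\]
\end{theorem}

The statement in \cite{Hao} has further hypotheses on the geometry of $W$
and on $\curl\hat E$ at $t=0$, which we do not need. As there, the cutoff
$\eta$ is a fixed part of the definition of the energy. It enters $\T$
only through an upper bound for $|\eta'|$. If $\eta$ is a fixed profile
rescaled so that $d_0$ is a fixed fraction of $\iota_0(0)$, this bound is
a multiple of $\K(0)$.

Section~\ref{sec.2} removes the vacuum field and states the a priori
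assumptions. Under these assumptions we estimate the pressure in
Section~\ref{sec.3} and the energies in Section~\ref{sec.4}.
Section~\ref{sec.5} recovers the assumptions and completes the proof. The
appendix contains standard facts on the distance function and on Sobolev
constants.

\section{Reformulation in Els\"asser Variables}\label{sec.2}

\begin{lemma}\label{lem.vacuum}
For every solution of \eqref{mhd} we have $\hat H=0$, and hence $P=q^+$.
\end{lemma}

\begin{proof}
The manifold $U=\overline{\dm}$ is simply connected. Thus its homology
groups $H_1(U)$ and, by Lefschetz duality, $H_2(U,\Gamma_t)$ vanish. So
$H_1(\Gamma_t)=0$, and $\Gamma_t$ is a union of spheres. The curl-free
field $\hat H$ therefore has a potential in a collar of $\Gamma_t$.
Extending this potential smoothly into the plasma extends $\hat H$ to a
curl-free field on the simply connected domain $\Omega$. Hence
$\hat H=\nb\varphi$ in $\Omega_t^-$. Since $\dv\hat H=0$, and
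$\hat H\cdot N=0$ on $\Gamma_t\cup W$, we get
$\int_{\Omega_t^-}|\hat H|^2dx=\int_{\Omega_t^-}\dv(\varphi\hat H)\,dx=0$.
\end{proof}

\begin{remark}
No hypothesis has been added here: the same potential, solving the same
homogeneous Neumann problem, is the starting point of
\cite[Section 3]{Hao}. A multiply connected vacuum region can carry a
nonzero field, but that case lies outside Theorem~\ref{main}.
\end{remark}

Put $z^\pm=v\pm\sqrt\mu\,H$ and $D_\pm=\D_t+z^\pm\cdot\nb$. The equations
in the plasma, and their divergence, become
\begin{equation}\label{els}
D_\mp z^\pm=-\nb P,\qquad\dv z^\pm=0,\qquad
\Delta P=-\D_iz_j^+\,\D_jz_i^- .
\end{equation}
On $\Gamma_t$ we have $P=D_tP=0$, $\nb P=-aN$ and
$z^\pm\cdot N=v\cdot N$. The last identity gives, for either sign,
\begin{equation}\label{transport}
\frac d{dt}\int_\dm f\,dx=\int_\dm D_\pm f\,dx .
\end{equation}
The energies take the form $E_0=\frac14\sum_\pm\int_\dm|z^\pm|^2dx$ and
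\begin{equation}\label{energy}
E_r=\frac12\sum_\pm\int_\dm\big(Q(\D^rz^\pm)
+|\D^{r-1}\curl z^\pm|^2\big)dx
+\int_{\Gamma_t}|\Pi\D^rP|^2\,\frac{dS}a .
\end{equation}
By \eqref{els} and \eqref{transport}, $E_0$ is conserved, because
$\int_\dm z^\pm\cdot\nb P\,dx=0$. It is positive, since $z^\pm=0$ at $t=0$
would give $P=0$, contrary to \eqref{taylor}.

Let $E=\sum_{s=0}^4E_s$. In Sections~\ref{sec.3} and~\ref{sec.4} we work
at a time $t$ at which the a priori assumptions
\begin{equation}\label{apriori}
\iota_0(t)\ge\tfrac23\iota_0(0),\qquad
a\ge\tfrac12\eps\ \text{ on }\Gamma_t,\qquad E(t)\le2E(0)
\end{equation}
hold. Constants $C$, and those implied by $O(\cdot)$, depend only on an
upper bound for
\[
M=\K(0)+\E(0)+E(0)+\vol\Omega+\sup|\eta'| .
\]
We write $\norm\cdot_k$ for the norm of $H^k(\dm)$ and $\norm\cdot_\Gamma$
for that of $L^2(\Gamma_t)$. Lower order terms will be measured by
\[
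\norm f_*=\norm f_{C^2(\overline{\dm})}+\norm f_3+\norm{\D^3f}_\Gamma .
\]
The first assumption in \eqref{apriori} has the following standard
consequences, which are checked in the appendix. The area of $\Gamma_t$ is
at most $C$, there is an extension operator $H^4(\dm)\to H^4(\R^3)$ of
norm at most $C$, and
\begin{align}
&|\nb\gamma|\le C,\qquad|\D_t\gamma|\le C\norm v_{C^1}
&&\text{in }\dm,\label{gamma}\\
&\norm{fg}_k\le C\norm f_k\norm g_k&&\text{for }k=2,3,\label{algebra}\\
&\norm f_*\le\delta\norm f_4+C_\delta\norm f_0
&&\text{for every }\delta>0,\label{interp}\\
&\norm f_0\le C\norm{\Delta f}_0&&\text{if }f=0\text{ on }\Gamma_t.
\label{poincare}
\end{align}
In particular $\norm f_*\le C\norm f_4$.

\section{The Estimates of the Total Pressure}\label{sec.3}

The first two lemmas are forms of \cite[Lemmas 5.5 and 5.6]{CL}. The
vector field in the second proof is the one used in
\cite[Section 2.1]{Zhang}.

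\begin{lemma}\label{lem.divcurl}
For a vector field $u$ and $1\le r\le4$, we have pointwise
\[
|\D^ru|^2\le C\big(Q(\D^ru)+|\D^{r-1}\dv u|^2+|\D^{r-1}\curl u|^2\big).
\]
\end{lemma}

\begin{proof}
Rotate the axes so that $\gamma=\operatorname{diag}(1,1,1-\eta^2)$ at the
given point. Then $Q(\D^ru)$ controls the derivatives of order $r$ that
contain no $\D_3$. Each $\D_3u_k$ is a linear combination of components
of $\D_1u$, $\D_2u$, $\dv u$ and $\curl u$. The claim follows by induction
on the number of factors $\D_3$.
\end{proof}

\begin{lemma}\label{lem.elliptic}
If $f$ is smooth and vanishes on $\Gamma_t$, then
\[
\norm f_4\le C\big(\norm{\Delta f}_2+\norm{\Pi\D^4f}_\Gamma\big).
\]
\end{lemma}

\begin{proof}
Let $h=\D^2f$ and
\[
V^i=\gamma^{il}Q(\D_jh,\D_j\D_lh)-\gamma^{jl}Q(\D_ih,\D_j\D_lh).
\]
The two terms of $\dv V$ that contain five derivatives of $f$ cancel, as
one sees by exchanging $i$ and $j$. By \eqref{gamma},
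\[
\dv V=Q(\D^3\nb f)-\gamma^{jl}Q(\Delta h,\D_j\D_lh)
+O\big(|\D^3f|\,|\D^4f|\big).
\]
On $\Gamma_t$ we have $N_i\gamma^{il}=0$, and in the second term of $V$
all four indices of $\D^4f$ are contracted with $\gamma$. Thus
$|N\cdot V|\le C|\D^3f|\,|\Pi\D^4f|$. Lemma~\ref{lem.divcurl} with
$u=\nb f$ and $r=3$, followed by the divergence theorem, gives
\[
\norm{\D^4f}_0^2\le C\Big(\norm{\Delta f}_2^2
+\big(\norm{\Delta f}_2+\norm f_3\big)\norm{\D^4f}_0
+\norm{\D^3f}_\Gamma\norm{\Pi\D^4f}_\Gamma\Big).
\]
Hence $\norm f_4\le C(\norm{\Delta f}_2+\norm{\Pi\D^4f}_\Gamma+\norm f_*)$,
and the last term is absorbed by \eqref{interp} and \eqref{poincare}.
\end{proof}

\begin{proposition}\label{prop.P}
We have $\norm{z^\pm}_4+\norm{\Delta P}_3+\norm P_4
+\norm{\Pi\D^4P}_\Gamma\le C$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem.divcurl} gives $\norm{z^\pm}_4^2\le CE\le C$. Then
$\norm{\Delta P}_3\le C$ by \eqref{els} and \eqref{algebra}. Since
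$a=|\nb P|$ on $\Gamma_t$,
\[
\norm{\Pi\D^4P}_\Gamma^2\le E_4\sup_{\Gamma_t}a\le C\norm P_4 .
\]
Lemma~\ref{lem.elliptic} now yields $\norm P_4\le C+C\norm P_4^{1/2}$, so
$\norm P_4\le C$.
\end{proof}

The next lemma is the main step. It says that once $P$ is controlled, the
boundary term in Lemma~\ref{lem.elliptic} is of lower order for every $f$.
Dividing by the distance function is a familiar way to explain the
projection formulas of \cite[Section 4]{CL}. We divide by $P$, whose
derivatives we have just bounded.

\begin{lemma}\label{lem.divide}
If $f$ is smooth and vanishes on $\Gamma_t$, then
$\norm{\Pi\D^4f}_\Gamma\le C\norm f_*$. Consequently
$\norm f_4\le C\norm{\Delta f}_2$.
\end{lemma}

\begin{proof}
Since $P=0$ and $\nb P=-aN\ne0$ on $\Gamma_t$, the function $P$ can serve
as a local coordinate there. So $f=\lambda P$ near $\Gamma_t$, with
$\lambda$ smooth up to $\Gamma_t$. Denote the symmetrized tensor product
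by $\odot$. On $\Gamma_t$ the Leibniz rule reads
\begin{equation}\label{leibniz}
\D^rf=-ra\,\D^{r-1}\lambda\odot N
+\sum_{k=0}^{r-2}\binom rk\D^k\lambda\odot\D^{r-k}P .
\end{equation}
For symmetric tensors $S$ of a given rank we have $|S|\le C|S\odot N|$.
Indeed, $S\mapsto S\odot N$ is multiplication of homogeneous polynomials
by a nonzero linear form, so it is injective, and by rotation the constant
is the same for all unit vectors $N$. We also know that $1/a\le C$ and
$|\D^2P|\le C$. Taking $r=1,2,3$ in turn in \eqref{leibniz}, we obtain on
$\Gamma_t$
\[
|\lambda|+|\D\lambda|\le C\norm f_{C^2},\qquad
|\D^2\lambda|\le C|\D^3f|+C\norm f_{C^2}\big(1+|\D^3P|\big).
\]
Now take $r=4$ and apply $\Pi$. The term containing $N$ disappears, and
\begin{align*}
|\Pi\D^4f|&\le C\big(|\lambda|\,|\Pi\D^4P|+|\D\lambda|\,|\D^3P|
+|\D^2\lambda|\big)\\
&\le C|\D^3f|+C\norm f_{C^2}\big(1+|\D^3P|+|\Pi\D^4P|\big).
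\end{align*}
The last bracket is bounded in $L^2(\Gamma_t)$ by
Proposition~\ref{prop.P}, which proves the first claim.
Lemma~\ref{lem.elliptic} then gives
$\norm f_4\le C(\norm{\Delta f}_2+\norm f_*)$, and we absorb $\norm f_*$
by \eqref{interp} and \eqref{poincare} again.
\end{proof}

\begin{proposition}\label{prop.DtP}
We have $\norm{\Pi\D^rD_tP}_\Gamma\le C$ for $r\le4$, and $|D_ta|\le C$ on
$\Gamma_t$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop.P} and \eqref{algebra}, the fields
$\D_tz^\pm=-z^\mp\cdot\nb z^\pm-\nb P$ are bounded in $H^3$. Hence every
factor on the right of
\[
\Delta D_tP=-\D_i\D_tz_j^+\,\D_jz_i^--\D_iz_j^+\,\D_j\D_tz_i^-
+v\cdot\nb\Delta P+2\,\D_iv_j\,\D_i\D_jP+\Delta v\cdot\nb P
\]
is bounded in $H^2$, and $\norm{\Delta D_tP}_2\le C$. Since $D_tP=0$ on
$\Gamma_t$, Lemma~\ref{lem.divide} gives
$\norm{D_tP}_*+\norm{\Pi\D^4D_tP}_\Gamma\le C$. This contains the first
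claim. The second follows from $a=|\nb P|$ and
$D_t\D_iP=\D_iD_tP-\D_iv_k\,\D_kP$.
\end{proof}

\section{The Higher Order Energy Estimates}\label{sec.4}

\begin{theorem}\label{thm.energy}
Under the assumptions \eqref{apriori}, $|dE_r/dt|\le C$ for $1\le r\le4$.
\end{theorem}

\begin{proof}
We start with the interior part of \eqref{energy}. Fix a sign and write
$z=z^\pm$, $w=z^\mp$ and $D=D_\mp$. By \eqref{els},
\[
D\,\D^rz=-\D^r\nb P+R,\qquad R=-[\D^r,w\cdot\nb]z .
\]
The terms of $R$ are products $\D^jw\,\D^{r+1-j}z$ with $1\le j\le r$. One
factor has order at most $2$ and the other has order at most $4$, so
$\norm R_0\le C$. Since $\curl\nb P=0$, it follows that
$\norm{D\,\D^{r-1}\curl z}_0\le C$. Moreover $|D\gamma|\le C$ by
\eqref{gamma}. Therefore \eqref{transport} gives
\begin{align*}
\frac d{dt}\int_\dm\big(Q(\D^rz)+|\D^{r-1}\curl z|^2\big)dx
&=-2\int_\dm Q(\D^rz_k,\D_k\D^rP)\,dx+O(1)\\
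&=-2\int_{\Gamma_t}Q(N_k\D^rz_k,\D^rP)\,dS+O(1).
\end{align*}
In the second line we integrated by parts and used $\dv z=0$,
$|\nb\gamma|\le C$ and $\norm P_4\le C$. Averaging over the two signs, we
find that the derivative of the interior part of $E_r$ is
\begin{equation}\label{interior}
-2\int_{\Gamma_t}Q(N_k\D^rv_k,\D^rP)\,dS+O(1).
\end{equation}
This settles the case $r=1$, because $\Pi\D P=0$.

Let $r\ge2$. To differentiate the boundary part, parametrize $\Gamma_t$
locally by $X(t,y)$, $y\in\R^2$, with $\D_tX=v(t,X)$. A dot will denote
$\D_t$ at fixed $y$. The tangent vectors $\tau_\alpha=\D X/\D y^\alpha$
satisfy $\dot\tau_\alpha=\tau_\alpha\cdot\nb v$. With
$g_{\alpha\beta}=\tau_\alpha\cdot\tau_\beta$ and
$P_{\alpha_1\cdots\alpha_r}=\D^rP(\tau_{\alpha_1},\dots,\tau_{\alpha_r})$,
\[
|\Pi\D^rP|^2\,\frac{dS}a
=g^{\alpha_1\beta_1}\cdots g^{\alpha_r\beta_r}
P_{\alpha_1\cdots\alpha_r}P_{\beta_1\cdots\beta_r}
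\frac{\sqrt{\det g}}a\,dy .
\]
This density does not depend on the choice of $y$, so we may assume that
$g_{\alpha\beta}=\delta_{\alpha\beta}$ at the point and time considered.
Then $\dot g$, $\dot a$ and $1/a$ are bounded, and differentiating the
factors made of $g$ and $a$ contributes $O(|\Pi\D^rP|^2)\,dS$, whose
integral is $O(1)$. Next,
$\dot P_{\alpha_1\cdots\alpha_r}=G(\tau_{\alpha_1},\dots,\tau_{\alpha_r})$,
where, by the Leibniz rule,
\[
G=D_t\D^rP+r\,\D v_k\odot\D^{r-1}\D_kP
=\D^rD_tP-\sum_{j=2}^r\binom rj\D^jv_k\odot\D^{r-j}\D_kP .
\]
The term $j=r$ contributes $aN_k\D^rv_k$ to $G$. In each term with
$2\le j<r$, one factor has order $2$ and the other has order at most $3$,
so its $L^2(\Gamma_t)$ norm is at most $C\norm v_*\norm P_*\le C$. Together
with Proposition~\ref{prop.DtP}, this shows that
$\norm{\Pi(G-aN_k\D^rv_k)}_\Gamma\le C$. Hence
\[
\frac d{dt}\int_{\Gamma_t}|\Pi\D^rP|^2\,\frac{dS}a
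=2\int_{\Gamma_t}Q(N_k\D^rv_k,\D^rP)\,dS+O(1),
\]
and the integral on the right cancels the one in \eqref{interior}.
\end{proof}

\section{Recovery of the A Priori Assumptions}\label{sec.5}

It remains to control $\iota_0$. We use Federer's formula
\cite[Theorem 4.18]{Fed}, proved in Lemma~\ref{lem.federer} below:
\begin{equation}\label{twopoint}
\frac1{\iota_0}=\sup_{x,y\in\Gamma_t,\ x\ne y}|F(x,y)|,\qquad
F(x,y)=\frac{2\,(y-x)\cdot N(x)}{|y-x|^2}.
\end{equation}
The next lemma is an infinitesimal form of the stability of this radius
under diffeomorphisms \cite[Theorem 4.19]{Fed}. A two-point function of
this kind was used by Andrews \cite{And} for mean curvature flow.

\begin{lemma}\label{lem.radius}
For a smooth solution, $1/\iota_0$ is continuous on $[0,T]$. If
\eqref{apriori} holds on $[0,t]$, then $1/\iota_0(t)\le1/\iota_0(0)+Ct$.
\end{lemma}

\begin{proof}
Let $x(t)\ne y(t)$ be two particles on the interface. Put $\xi=y-x$,
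$N=N(x)$ and $A_{ij}=\D_jv_i(x)$. Tangent vectors transported along $x(t)$
satisfy $\dot\tau=A\tau$. Differentiating $N\cdot\tau=0$ and $|N|=1$ gives
$\dot N=-A^TN+(N\cdot AN)N$. Hence
\[
\dot F=\frac{2\,(\dot\xi-A\xi)\cdot N}{|\xi|^2}
+\Big(N\cdot AN-\frac{2\,\xi\cdot\dot\xi}{|\xi|^2}\Big)F,
\qquad\dot\xi=v(y)-v(x).
\]
Let $L$ bound the first and second derivatives of some extension of
$v(t,\cdot)$ to $\R^3$. Taylor's formula gives $|\dot\xi|\le L|\xi|$ and
$|\dot\xi-A\xi|\le\frac12L|\xi|^2$, so
\[
|\dot F|\le L(1+3|F|).
\]
For a smooth solution one finite $L$ works on all of $[0,T]$. By
Gr\"onwall's inequality, $F$ is then Lipschitz in $t$, uniformly in the
pair of particles, and the supremum in \eqref{twopoint} is continuous.
Under \eqref{apriori} we have $|F|\le C$, and we may take
$L\le C\norm v_4\le C$ because $H^4(\R^3)\subset C^2(\R^3)$. Thus
$|\dot F|\le C$. Integrate and take the supremum.
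\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The functions $\iota_0$ and $\min_{\Gamma_t}a$ are continuous in $t$, and
so is $E$ as long as $\iota_0>d_0/2$ and $a>0$. The inequalities
\eqref{apriori} are strict at $t=0$. Let $[0,T_*]$ be the largest initial
subinterval of $[0,T]$ on which they hold. On this interval
Lemma~\ref{lem.radius}, Proposition~\ref{prop.DtP},
Theorem~\ref{thm.energy} and the conservation of $E_0$ give
\[
\frac1{\iota_0(t)}\le\frac1{\iota_0(0)}+C_*t,\qquad
a\ge\eps-C_*t,\qquad E(t)\le E(0)+C_*t .
\]
The constant $C_*\ge1$ depends only on an upper bound for $M$, so after
enlarging it we may assume that it is a continuous function of $M$. Define
\[
\T=\frac{\min\{\K(0),\,1/\E(0),\,E(0)\}}{8\,C_*(M)} .
\]
This is a continuous function of the stated arguments, and it is positive
since $E_0>0$. By Lemma~\ref{lem.federer}, $\K(0)\le2/\iota_0(0)$. So if
$T\le\T$, then on $[0,T_*]$
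\[
\iota_0(t)\ge\tfrac45\iota_0(0),\qquad a\ge\tfrac78\eps,\qquad
E(t)\le\tfrac98E(0).
\]
Thus \eqref{apriori} is strict at $T_*$, and continuity forces $T_*=T$.
\end{proof}

\appendix

\section{The Distance Function and Some Standard Inequalities}

\begin{lemma}\label{lem.federer}
Formula \eqref{twopoint} holds, and the principal curvatures $k_1,k_2$ of
$\Gamma_t$ satisfy $|k_i|\le1/\iota_0$.
\end{lemma}

\begin{proof}
Let $\rho>0$. Expanding $|y-x\mp\rho N(x)|^2$ shows that
$\sup|F|\le1/\rho$ if and only if none of the open balls
$B(x\pm\rho N(x),\rho)$, $x\in\Gamma_t$, meets $\Gamma_t$. In that case $x$
is the unique point of $\Gamma_t$ nearest to $x+sN(x)$ whenever
$|s|<\rho$, so $\iota_0\ge\rho$. In the opposite case some ball
$B(x+sN(x),|s|)$ with $|s|<\rho$ meets $\Gamma_t$. A point $x'\in\Gamma_t$
nearest to its center gives $x+sN(x)=x'+s'N(x')$ with $|s'|<|s|$, so
$\iota_0<\rho$. This proves \eqref{twopoint}. Finally $|F(x,y)|\to|k_i|$ as
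$y\to x$ along a principal direction.
\end{proof}

\begin{lemma}
Suppose that $\iota_0(t)\ge\frac23\iota_0(0)$. Then the area of $\Gamma_t$
is at most $C$, one extension operator maps $H^k(\dm)$ to $H^k(\R^3)$ with
norm at most $C$ for $0\le k\le4$, and \eqref{gamma}--\eqref{poincare}
hold.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.federer} and the inverse function theorem, $d$ is smooth
in $(t,x)$ where $|d|<\iota_0(t)$. Its Hessian has the eigenvalues $0$ and
$-k_i/(1-k_id)$ \cite[Lemma 14.17]{GT}, so its operator norm is at most
$1/(\iota_0(t)-|d|)$. On the support of $\eta(d)$ we have
$|d|\le\iota_0(0)/2$, and this bound is at most $6\K(0)$. Differentiating
$|\nb d|^2=1$ in $t$ shows that $\D_td$ is constant along normal segments.
Since $D_td=0$ on $\Gamma_t$, we get
\[
\D_td=-v(t,x-d\,\nb d)\cdot\nb d .
\]
Thus $|\D_td|+|\nb\D_td|\le C\norm v_{C^1}$ on the support of $\eta(d)$,
and \eqref{gamma} follows. The divergence theorem for $-f^2\eta(d)\nb d$
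gives
\begin{equation}\label{trace}
\norm f_\Gamma^2\le C\norm f_0\norm f_1,
\end{equation}
and the choice $f=1$ bounds the area.

For $x\in\Gamma_t$, the Hessian bound gives $|\nb d+N(x)|\le1/3$ in
$B(x,\iota_0/4)$. So within $B(x,\iota_0/8)$ the set $\dm=\{d>0\}$ is the
region below a graph of slope at most $1$, and $\iota_0\ge1/C$. For such a
domain Stein's theorem \cite[Chapter VI, \S3]{Stein} provides one linear
extension operator $H^k(\dm)\to H^k(\R^3)$ for all $k$, with norm
depending only on $k$, the slope and a lower bound for the radius of these
balls. We may therefore use the Sobolev inequalities of $\R^3$. There
$H^2$ and $H^3$ are algebras, which is \eqref{algebra}. The embedding
$H^{15/4}\subset C^2\cap H^3$ and interpolation between $L^2$ and $H^4$
give
\[
\norm f_{C^2}+\norm f_3\le\delta\norm f_4+C_\delta\norm f_0 .
\]
Combined with \eqref{trace} for $\D^3f$, this proves \eqref{interp}.
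Finally, if $f=0$ on $\Gamma_t$, then
$\norm{\nb f}_0^2\le\norm f_0\norm{\Delta f}_0$, and the Poincar\'e
inequality $\norm f_0\le(\vol\Omega)^{1/3}\norm{\nb f}_0$
\cite[(7.44)]{GT} yields \eqref{poincare}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} B. Andrews, Noncollapsing in mean-convex mean curvature
flow, \emph{Geom. Topol.} \textbf{16} (2012), 1413--1418.

\bibitem{CL} D. Christodoulou and H. Lindblad, On the motion of the free
surface of a liquid, \emph{Comm. Pure Appl. Math.} \textbf{53} (2000),
1536--1602.

\bibitem{Els} W. M. Els\"asser, The hydromagnetic equations,
\emph{Phys. Rev.} \textbf{79} (1950), 183.

\bibitem{Fed} H. Federer, Curvature measures,
\emph{Trans. Amer. Math. Soc.} \textbf{93} (1959), 418--491.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GW} X. Gu and Y. Wang, On the construction of solutions to the
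free-surface incompressible ideal magnetohydrodynamic equations,
\emph{J. Math. Pures Appl.} \textbf{128} (2019), 1--41.

\bibitem{Hao} C. Hao, On the motion of free interface in ideal
incompressible MHD, \emph{Arch. Ration. Mech. Anal.} \textbf{224} (2017),
515--553; arXiv:1607.02731.

\bibitem{HL} C. Hao and T. Luo, A priori estimates for free boundary
problem of incompressible inviscid magnetohydrodynamic flows,
\emph{Arch. Ration. Mech. Anal.} \textbf{212} (2014), 805--847.

\bibitem{HY} C. Hao and S. Yang, Hadamard well-posedness and nonuniform
dependence for the incompressible free-boundary ideal MHD equations,
arXiv:2610.26268.

\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. A. Taylor, Sharp
well-posedness for the free boundary MHD equations, arXiv:2412.15625.

\bibitem{LL} H. Lindblad and C. Luo, A priori estimates for the
compressible Euler equations for a liquid with free surface boundary and
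the incompressible limit, \emph{Comm. Pure Appl. Math.} \textbf{71}
(2018), 1273--1333.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and
Differentiability Properties of Functions}, Princeton University Press,
1970.

\bibitem{Zhang} R. Zhang, Free boundary problem of low Mach number
magnetohydrodynamic flows, arXiv:2507.19268.

\end{thebibliography}

\end{document}
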